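\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{design}{Design}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\RR}{\mathrm{RR}}
\newcommand{\AR}{\mathrm{AR}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{\bf Sharp causal bounds under outcome-based sampling beyond binary treatments and outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
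\maketitle

\begin{abstract}\noindent
We derive sharp bounds on causal relative risk from case-control and case-population samples under monotone treatment response and monotone treatment selection. Jun and Lee showed that the odds ratio is the sharp upper bound when the treatment and the outcome are binary. We allow the treatment to be multivalued, continuous or a vector, and we allow cases of different severity to be sampled at different unknown rates. With a binary outcome the sharp bound has a closed form, which generally exceeds the usual odds ratio. With a general outcome, the case-control sampling rates that fit the data need not form a convex set. We show that the rare-disease limit is nevertheless least favorable, and that it reduces the problem to a linear program. The reduction covers marginal relative risk and all other ratios of counterfactual means. It does not extend to attributable risk: the sharp case-control bound maximizes a concave function of one variable when the outcome is binary, but it is NP-hard to compute when the outcome is ordinal.
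\end{abstract}

\section{Introduction}

When an outcome is rare, sampling on the outcome is often the only affordable way to observe enough cases. The price is that the prevalence is lost, and in observational data this loss comes on top of confounding. This paper asks what such samples reveal about causal effects when the treatment is a dose or a combination of exposures, and when the cases differ in severity.

Our point of departure is \citet[Theorem 3]{JL}. They consider a binary treatment and a binary outcome, and they impose monotone treatment response \citep[MTR;][]{M97} and monotone treatment selection \citep[MTS;][]{MP}. They prove that causal relative risk lies between one and the odds ratio, and that these bounds are sharp under both case-control and case-population sampling. We remove both binary restrictions.

First, for a binary outcome and any scalar or vector treatment, we find the identified set in closed form (Theorem \ref{thm:binary}). Its upper end equals the usual odds ratio when the two extreme treatments are compared. For other comparisons the usual odds ratio is generally not a valid bound.

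Second, we allow the outcome to be any nonnegative variable with an atom at zero, and the sampling rate to be an unknown function of it. Under case-control sampling, MTS then places nonconvex restrictions on the sampling rates. Our main result is that the sharp bound on relative risk is nonetheless the supremum of a ratio of linear functions over a convex cone (Theorem \ref{thm:main}). The reason is that adding immune individuals who resemble the controls changes neither the data, nor the validity of MTR and MTS, nor any relative risk. The same argument handles all ratios of counterfactual means (Theorem \ref{thm:cone}), including the marginal relative risk (Theorem \ref{thm:agg}).

Third, we determine how far this goes for attributable risk. With a binary outcome the sharp bound is concave in the prevalence, and for a scalar treatment we obtain the identified set of the whole dose-response curve (Theorem \ref{thm:ar}). With an ordinal outcome, the sharp case-control bound is NP-hard to compute (Theorem \ref{thm:hard}).

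We build on \citet{MP}, who give the MTR--MTS bounds for ordered treatments under random sampling. For partially ordered treatments and more general outcomes, see \citet{M97}, \citet{Laz} and \citet{KOO}; these papers take the population distribution as given. Like \citet[Ch.~6]{M07} and \citet{JL}, we first fix the population distribution and then let its unidentified part vary. Linear programming has been a standard route to causal bounds since \citet{BP}.

Several other papers study causal parameters under outcome-based sampling. \citet{KCG} obtain bounds under MTR. \citet{GSS} bound the risk difference for a binary exposure and outcome, and they stress that outcome-based sampling makes the problem nonlinear. \citet{CK} aggregate odds ratios under ignorability. \citet{Sui} show, for binary variables under ignorability and MTR, that a rare-outcome approximation bounds the probability of necessity from above. To our knowledge, \citet{JL} remains the closest result. Relative to it, (1) the treatment need not be binary or scalar; (2) the outcome need not be binary; (3) we bound the ratio of unconditional counterfactual means; and (4) we show that the two designs, which give the same bounds on relative risk in the binary case, can give different bounds otherwise.

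Section \ref{sec:prelim} describes the parameters and the designs. Sections \ref{sec:id} and \ref{sec:agg} treat identification and aggregation. Section \ref{sec:inf} comments on inference, and Section \ref{sec:ex} gives examples. The proofs are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Causal parameters}

Let $(Y^*,T^*,X^*)$ be the outcome, treatment and covariates of a member of the population, with $X^*\in\cX$. The treatment takes values in a Borel set $\cT\subset\mathbb{R}^k$, which is ordered coordinatewise and is closed under the coordinatewise maximum $\vee$ and minimum $\wedge$. Every Borel subset of $\mathbb{R}$ qualifies, and so does every product of such sets. The potential outcomes $Y^*(t)$ take values in a closed set $\cY\subset[0,\infty)$ that contains zero, and $Y^*=Y^*(T^*)$. Zero means no disease, and positive values measure severity.

A \emph{score} is a function $\phi(z)=\Phi([0,z))$, where $\Phi$ is a finite Borel measure on $[0,\infty)$. Examples are $\one\{z>y\}$ and, if $\cY$ is bounded, $z$ itself. Fix a score, and let $\mu(t\mid x):=\Exp[\phi\{Y^*(t)\}\mid X^*=x]$. The causal relative and attributable risks of $t$ versus $s$ are
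\[
\theta_\RR(t,s\mid x):=\frac{\mu(t\mid x)}{\mu(s\mid x)},\qquad
\theta_\AR(t,s\mid x):=\mu(t\mid x)-\mu(s\mid x).
\]
By a \emph{binary outcome} we mean that $\cY=\{0,1\}$ and $\phi(1)=1$.

\subsection{Bernoulli sampling}

Each observation $(Y,T,X)$ is generated by drawing $Y$ from a distribution $H$ on $\cY$ and then drawing $(T,X)$ from a distribution $\cP_Y$.

\begin{design}[Case-Control Sampling]\label{d1}
For every $y$, $\cP_y$ is the law of $(T^*,X^*)$ given $Y^*=y$.
\end{design}

\begin{design}[Case-Population Sampling]\label{d2}
For $y>0$, $\cP_y$ is as in Design \ref{d1}, while $\cP_0$ is the unconditional law of $(T^*,X^*)$.
\end{design}

We put $\delta=1$ under Design \ref{d1} and $\delta=0$ under Design \ref{d2}. Conditional distributions are regarded as defined at every $(u,x)\in\cT\times\cX$, and identities between them are required to hold at every such point. For discrete variables with full support this is automatic. Otherwise it amounts to fixing versions, such as continuous ones, as is implicit whenever a bound is stated at a given $(t,x)$.

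Let $\Pi_0(\cdot\mid x)$ be the law of $T$ given $Y=0$ and $X=x$. For $B\subset(0,\infty)$, $y\ge0$ and a weight function $w$, define the sample odds
\begin{gather*}
\Lambda(B\mid u,x):=\frac{\Pr(Y\in B\mid T=u,X=x)}{\Pr(Y=0\mid T=u,X=x)},\\
\lambda^w_y(u,x):=\int_{(y,\infty)}w(z)\,\Lambda(dz\mid u,x),\qquad
\lambda^w_\phi(u,x):=\int\lambda^w_y(u,x)\,\Phi(dy).
\end{gather*}
We omit the superscript when $w\equiv1$. With a binary outcome we write $\lambda$ for $\lambda_0$.

\begin{assumption}[Overlap]\label{a:overlap}
We have $0<\Pr(Y=0)<1$. For all $(u,x)$, we have $\Pr(Y=0\mid T=u,X=x)>0$, $\lambda_\phi(u,x)>0$, and $\int\lambda_0(v,x)\,\Pi_0(dv\mid x)<\infty$.
\end{assumption}

Let $G$ be the law of $Y^*$. The \emph{weight} of the population is the function $w$ on $\cY\setminus\{0\}$ that equals $(dG/dH)\,H\{0\}/G\{0\}$ under Design \ref{d1} and $(dG/dH)\,H\{0\}$ under Design \ref{d2}. Thus $1/w(y)$ is the factor by which cases of severity $y$ are oversampled.

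\begin{assumption}[Unknown Sampling Rates]\label{a:w}
The weight exists and belongs to a known convex cone $\cW$ of Borel functions, each of which is bounded above and away from zero.
\end{assumption}

If nothing is known about the sampling rates, then $\cW$ contains all such functions. If cases are sampled within severity strata, then $\cW$ consists of step functions. With a binary outcome, $\cW=(0,\infty)$. By the Bayes rule, the weight and the sample distribution determine the law of $(Y^*,T^*,X^*)$:
\begin{equation}\label{eq:pop}
\begin{aligned}
\Pr(Y^*>y\mid T^*=u,X^*=x)&=m^w_y(u,x):=\frac{\lambda^w_y(u,x)}{1+\delta\lambda^w_0(u,x)},\\
\Pr(T^*\in du,\,X^*\in dx)&\propto\{1+\delta\lambda^w_0(u,x)\}\,\cP_0(du,dx).
\end{aligned}
\end{equation}
Conversely, a population that satisfies \eqref{eq:pop} generates the given sample distribution.

\section{Identification}\label{sec:id}

Write $g_y(t,u,x):=\Pr\{Y^*(t)>y\mid T^*=u,X^*=x\}$.

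\begin{assumption}[Monotone Treatment Response]\label{a:mtr}
Every individual has $Y^*(s)\le Y^*(t)$ whenever $s\le t$.
\end{assumption}

\begin{assumption}[Monotone Treatment Selection]\label{a:mts}
For all $(y,t,x)$, $g_y(t,u,x)$ is nondecreasing in $u$.
\end{assumption}

Assumption \ref{a:mts} applies the usual MTS condition to each of the binary outcomes $\one\{Y^*(t)>y\}$. For binary variables, Assumptions \ref{a:mtr} and \ref{a:mts} are those of \citet{JL}.

Assumptions \ref{a:overlap}--\ref{a:mts} are maintained from now on. We call a population \emph{admissible} if it satisfies MTR, MTS and \eqref{eq:pop} for some $w\in\cW$. The identified set of a parameter is its range over admissible populations. Define the set of feasible weights and the cone that it generates:
\begin{align*}
\cF&:=\{w\in\cW:\ m^w_0\le1,\text{ and $m^w_y(u,x)$ is nondecreasing in $u$ for all $y,x$}\},\\
\cC&:=\{cw:\ c>0,\ w\in\cF\}.
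\end{align*}

We begin with the benchmark in which $w$ is known, as it would be under random sampling. Let $m^w_\phi:=\int m^w_y\,\Phi(dy)$ and
\[
L_w(t\mid x):=\Exp\{m^w_\phi(t\wedge T^*,x)\mid X^*=x\},\quad
U_w(t\mid x):=\Exp\{m^w_\phi(t\vee T^*,x)\mid X^*=x\},
\]
where the expectations are taken under \eqref{eq:pop}.

\begin{lemma}[Benchmark]\label{lem:bench}
Some admissible population has weight $w$ if and only if $w\in\cF$. Among the admissible populations with that weight, the following hold.
\begin{enumerate}[(1)]
\item $L_w(t\mid x)\le\mu(t\mid x)\le U_w(t\mid x)$ for all $t$.
\item If $t\not\le s$, then $\theta_\RR(t,s\mid x)$ attains every value from $1$ to $U_w(t\mid x)/L_w(s\mid x)$, and $\theta_\AR(t,s\mid x)$ attains every value from $0$ to $U_w(t\mid x)-L_w(s\mid x)$.
\item If the outcome is binary and $\cT\subset\mathbb{R}$, then $\mu(\cdot\mid x)$ can be any nondecreasing function that lies between $L_w(\cdot\mid x)$ and $U_w(\cdot\mid x)$.
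\end{enumerate}
\end{lemma}

For scalar treatments, parts (1) and (2) are essentially due to \citet{MP}. Part (3) says that their pointwise bounds, together with monotonicity, leave no further restriction on the curve.

Part (3) fails for vector treatments. Let $T^*$ be uniform on $\{0,1\}^2$, with observed risk $3/4$ at $(1,1)$ and $1/4$ elsewhere. The function that equals $1/4$ at $(0,0)$ and $1/2$ elsewhere is nondecreasing and lies between the bounds. However, it attains the upper bounds at $(1,0)$ and $(0,1)$. By MTR this forces $g_0((1,1),u)=3/4$ for all $u\ne(0,0)$, and hence $\mu(1,1)\ge5/8$.

\subsection{Causal relative risk}

Define
\begin{equation}\label{eq:Gamma}
\Gamma_w(t,s\mid x):=\frac{\int\lambda^w_\phi(t\vee u,x)\,\Pi_0(du\mid x)}{\int\lambda^w_\phi(s\wedge u,x)\,\Pi_0(du\mid x)},\qquad
\Gamma(t,s\mid x):=\sup_{w\in\cC}\Gamma_w(t,s\mid x).
\end{equation}
For $w\in\cC$ the denominator is positive and finite, while the numerator may be infinite. Rescaling $w$ does not change $\Gamma_w$.

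\begin{theorem}\label{thm:binary}
Suppose that the outcome is binary, and let $s\le t$ with $s\ne t$. Then
\[
\Gamma(t,s\mid x)=\frac{\Exp\{\lambda(t\vee T,x)\mid Y=0,X=x\}}{\Exp\{\lambda(s\wedge T,x)\mid Y=0,X=x\}}.
\]
Under Design \ref{d2}, the identified set of $\theta_\RR(t,s\mid x)$ is $[1,\Gamma(t,s\mid x)]$. Under Design \ref{d1}, it is $[1,\Gamma(t,s\mid x))$ if $\Gamma(t,s\mid x)>1$, and $\{1\}$ otherwise.
\end{theorem}

When $\cT=\{0,1\}$, the bound is the odds ratio, and we recover \citet[Theorem 3]{JL}. In general, the bound is at least the usual odds ratio $\OR(t,s\mid x):=\lambda(t,x)/\lambda(s,x)$. If $\lambda(\cdot,x)$ is strictly increasing, equality holds only when almost all controls with $X=x$ have $s\le T\le t$.

This changes the comparison with ignorability. Under ignorability and MTR, $\theta_\RR(t,s\mid x)$ equals $m^w_0(t,x)/m^w_0(s,x)$, which is at most $\OR(t,s\mid x)$. So the finding of \citet{JL} that ignorability does not lower the upper bound is special to comparisons of extreme treatments.

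We turn to general outcomes. The difficulty is that, under Design \ref{d1}, the set $\cF$ is defined by quadratic inequalities and need not be convex. For $u\le v$, write $\Delta\lambda^w_y:=\lambda^w_y(v,x)-\lambda^w_y(u,x)$. For $c\ge0$, let $\cW_c$ be the set of $w\in\cW$ such that
\begin{equation}\label{eq:Wc}
\Delta\lambda^w_0\ge0\quad\text{and}\quad
\Delta\lambda^w_y\ge c\,\lambda_y(u,x)\,\Delta\lambda^w_0
\qquad\text{for all $y$, $x$ and $u\le v$.}
\end{equation}
These inequalities are linear in $w$, and their coefficients are identified.

\begin{theorem}\label{thm:main}
Let $s\ne t$.
\begin{enumerate}[(1)]
\item Under either design, the identified set of $\theta_\RR(t,s\mid x)$ is an interval that contains $1$. Its upper end is $1$ if $t\le s$, and $\Gamma(t,s\mid x)$ otherwise. Its lower end is $1$ if $s\le t$, and $1/\Gamma(s,t\mid x)$ otherwise.
\item Under Design \ref{d2}, $\cC=\cW_0$. Under Design \ref{d1}, $\cC=\bigcup_{c>0}\cW_c$, provided that $\lambda_0$ is bounded. In both cases $\cC$ is a convex cone.
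\item Suppose that $\cY$, $\cT$ and $\cX$ are finite and that $\cW$ contains all positive weights. Then the closure $\cK$ of $\cC$ is a polyhedral cone, and $\Gamma(t,s\mid x)$ is the value of the linear program
\[
\sup_{w\in\cK}\int\lambda^w_\phi(t\vee u,x)\,\Pi_0(du\mid x)
\quad\text{subject to}\quad
\int\lambda^w_\phi(s\wedge u,x)\,\Pi_0(du\mid x)=1.
\]
Both $\cK$ and this value can be computed in polynomial time from rational inputs.
\end{enumerate}
\end{theorem}

The bound on $\lambda_0$ is used only to describe $\cC$ by linear inequalities, and it holds automatically when $\cT$ and $\cX$ are finite. If all cases are sampled at a common rate, then $\cW$ is a single ray, and the bound is $\Gamma_w$ with $w\equiv1$. Section \ref{sec:ex2} shows that the limit $c\downarrow0$ in part (2) cannot be replaced by $c=0$.

The idea of the proof is the following. Take an admissible population under Design \ref{d1}. Add individuals whose potential outcomes are all zero and whose treatments and covariates are drawn from $\cP_0$. The data, MTR and all relative risks are unchanged. Each $g_y(t,u,x)$ is multiplied by the share of original members in the cell $(u,x)$. That share is nondecreasing in $u$, because the observed risk is, and so MTS survives. We may therefore dilute the population until the disease is arbitrarily rare, and in that limit \eqref{eq:pop} is linear in $w$. The argument needs the zero outcome to have positive probability and its own sampling rate. We do not treat outcomes without such a control group.

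The argument is not specific to $\theta_\RR$. Call a function $a_y(t,u,x)$ an \emph{array} if it is measurable in $(u,x)$, nondecreasing in $t$ and in $u$, and, as a function of $y\ge0$, the tail function of a finite measure on $\cY\setminus\{0\}$. Its \emph{diagonal} is $a_y(u,u,x)$. Let $\cA$ be the set of arrays whose diagonal is $\lambda^w_y(u,x)$ for some $w\in\cC$. For $j=1,\dots,J$, take a score $\phi_j$, a treatment $t_j$ and a Borel set $B_j\subset\cT$, and define
\begin{align*}
M_j&:=\Exp[\phi_j\{Y^*(t_j)\}\one\{T^*\in B_j\}\mid X^*=x],\\
\ell_j(a)&:=\int_{B_j}\int a_y(t_j,u,x)\,\Phi_j(dy)\,\Pi_0(du\mid x).
\end{align*}
We also allow $t_j$ to be the realized treatment, in which case $t_j=u$ in $\ell_j$.

\begin{theorem}\label{thm:cone}
Under either design, the following hold.
\begin{enumerate}[(1)]
\item For every admissible population, there are $a\in\cA$ and $\kappa>0$ such that $M_j=\kappa\,\ell_j(a)$ for all $j$.
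\item For every $a\in\cA$, there are admissible populations, indexed by small $\varepsilon>0$, such that $\Pr(Y^*>0)\to0$ and $M_j/\varepsilon\to\ell_j(a)$ for all $j$ as $\varepsilon\downarrow0$.
\end{enumerate}
\end{theorem}

Suppose that $\lambda_0$ is bounded, so that $\cA$ is a convex cone and each $\ell_j$ is finite on it. Consider any ratio of linear combinations of the $M_j$ whose denominator is positive on $\cA$. By Theorem \ref{thm:cone}, its identified set has the same closure as its range over $\cA$. Examples are attributable fractions and the relative excess risk due to interaction. No upper bound on the prevalence can tighten the bounds on such a parameter. With a binary outcome, $\cA$ does not depend on the design, and so the two designs give the same bounds on all of these parameters.

\subsection{Causal attributable risk}

Suppose first that the outcome is binary. Let $\bar\lambda:=\int\lambda(u,x)\,\Pi_0(du\mid x)$ and $\rho(u):=\lambda(u,x)/\bar\lambda$. We index the feasible weights by the prevalence $r:=\Pr(Y^*=1\mid X^*=x)$. It ranges over $I=(0,1)$ under Design \ref{d1} and over $I=(0,\bar\lambda/\sup\lambda]$ under Design \ref{d2}, where the supremum is over $\cT\times\cX$. Define
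\[
D_r(z,z'):=
\begin{cases}
\dfrac{r(1-r)(z-z')}{1-r+rz}&\text{under Design \ref{d1},}\\[1ex]
r(z-z')&\text{under Design \ref{d2},}
\end{cases}
\]
and
\begin{align*}
L_r(t)&:=r+\int D_r\{\rho(t\wedge u),\rho(u)\}\,\Pi_0(du\mid x),\\
U_r(t)&:=r+\int D_r\{\rho(t\vee u),\rho(u)\}\,\Pi_0(du\mid x).
\end{align*}

\begin{theorem}\label{thm:ar}
Suppose that the outcome is binary.
\begin{enumerate}[(1)]
\item For $s\le t$ with $s\ne t$, the identified set of $\theta_\AR(t,s\mid x)$ is $\bigcup_{r\in I}[0,A(r)]$, where $A(r):=U_r(t)-L_r(s)$ is concave. Under Design \ref{d1}, if $\Gamma(t,s\mid x)>1$, then $A$ is strictly concave and has a unique maximizer in $(0,1)$.
\item If $\cT\subset\mathbb{R}$, then the joint identified set of the prevalence and the dose-response curve is the convex set
\[
\{(r,\mu):\ r\in I,\ \text{$\mu$ is nondecreasing},\ L_r\le\mu\le U_r\}.
\]
\end{enumerate}
\end{theorem}

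Prior information on the prevalence simply replaces $I$ with a subinterval. For a binary treatment under Design \ref{d1}, the maximum of $A$ is $(\sqrt{\OR}-1)/(\sqrt{\OR}+1)$; see \citet{KZ} for bounds on the risk difference in that case.

For a general outcome, Lemma \ref{lem:bench} shows that the sharp upper bound is the supremum of $U_w(t\mid x)-L_w(s\mid x)$ over $w\in\cF$. Under Design \ref{d2} this is a linear problem. One would like a counterpart of Theorem \ref{thm:main}(3) for Design \ref{d1} as well. There is none unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:hard}
Consider Design \ref{d1} with $\cT=\{0,1\}$, finite $\cY$ and $\cX$, all positive weights allowed, and $\phi(z)=\one\{z>0\}$. Given rational cell probabilities of $(Y,T,X)$, a value $x$ and a rational number $b$, it is NP-hard to decide whether the sharp upper bound on $\theta_\AR(1,0\mid x)$ is at least $b$.
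\end{theorem}

\section{Aggregation}\label{sec:agg}

\citet{JL} aggregate relative risk by averaging its logarithm over the covariates, and under Design \ref{d1} their sharp bound requires a maximization over the prevalence. We consider the marginal parameters
\[
\bar\mu(t):=\Exp[\phi\{Y^*(t)\}],\qquad
\vartheta_\RR(t,s):=\frac{\bar\mu(t)}{\bar\mu(s)},\qquad
\vartheta_\AR(t,s):=\bar\mu(t)-\bar\mu(s).
\]
Dilution changes the distribution of the covariates, but it does not change $\vartheta_\RR$.

\begin{theorem}\label{thm:agg}
Lemma \ref{lem:bench} and Theorems \ref{thm:binary}--\ref{thm:ar} hold for the marginal parameters if the conditioning on $X^*=x$ is dropped and every integral with respect to $\Pi_0(\cdot\mid x)$ is replaced by the integral over $(u,x)$ with respect to $\cP_0$. In particular, with a binary outcome and $t\not\le s$, the sharp upper bound on $\vartheta_\RR(t,s)$ under either design is
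\begin{equation}\label{eq:marg}
\bar\Gamma(t,s):=\frac{\Exp\{\OR(t\vee T,T\mid X)\mid Y=1\}}{\Exp\{\OR(s\wedge T,T\mid X)\mid Y=1\}}.
\end{equation}
One family of admissible populations approaches this bound and the bounds $\Gamma(t,s\mid x)$ for all $x$ simultaneously.
\end{theorem}

For a binary treatment, write $\OR(x):=\OR(1,0\mid x)$. The sharp bounds become
\[
1\le\frac{\Pr\{Y^*(1)=1\}}{\Pr\{Y^*(0)=1\}}\le
\frac{\Exp\{T+(1-T)\OR(X)\mid Y=1\}}{\Exp\{1-T+T/\OR(X)\mid Y=1\}}.
\]
The right-hand side is a standardized ratio of the kind introduced by \citet{Mie}. It is usually justified as an approximation under ignorability and a rare disease. Here it is a sharp bound without either assumption.

\section{Causal inference under monotonicity}\label{sec:inf}

We discuss only a binary outcome with finite $\cT$ and $\cX$, and we take $s\le t$ with $s\ne t$. Let $\pi$ be the vector of cell probabilities of $(Y,T,X)$, all of them positive. The bound \eqref{eq:marg} is a smooth function of $\pi$, so the delta method applies to its plug-in estimator.

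For the average treatment effect under Design \ref{d1}, \citet{JL} use confidence intervals that are pointwise in the unknown prevalence. Strict concavity gives a single interval instead. Suppose that the prevalence is known to be at most $\bar p\le1$. The sharp bound on $\vartheta_\AR(t,s)$ is $V(\pi):=\max_{r\in[0,\bar p]}A(r;\pi)$, and $A$ is continuously differentiable in $(r,\pi)$. If $\bar\Gamma(t,s)>1$, the maximizer $r^*$ is unique. By the theorem of \citet{Dan}, a maximum of a continuously differentiable function over a compact set is differentiable in a parameter wherever the maximizer is unique. So $V$ is differentiable at $\pi$, with gradient $\nabla_\pi A(r^*;\pi)$, and the plug-in estimator is asymptotically normal. When its asymptotic variance is positive, the usual one-sided Wald interval covers the identified set with the nominal asymptotic probability. We do not claim uniform coverage near $\bar\Gamma(t,s)=1$.

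\section{Examples}\label{sec:ex}

\subsection{A multivalued treatment: alcohol and oesophageal cancer}

The Ille-et-Vilaine case-control study \citep[Ch.~4]{BD} classifies daily alcohol intake as 0--39, 40--79, 80--119 or at least 120 grams. The numbers of cases are $29$, $75$, $51$ and $45$, and the numbers of controls are $386$, $280$, $87$ and $22$. The odds increase with the dose, as MTR and MTS require. For illustration, we ignore covariates and sampling error.

\begin{table}[h]
\centering
\caption{Odds ratios and sharp upper bounds on causal relative risk}\label{tab:eso}
\medskip
\begin{tabular}{llcc}\hline\hline
$t$ & $s$ & $\OR(t,s)$ & $\Gamma(t,s)$\\ \hline
40--79 & 0--39 & 3.57 & 4.71\\
80--119 & 40--79 & 2.19 & 3.65\\
120+ & 80--119 & 3.49 & 9.44\\
120+ & 0--39 & 27.23 & 27.23\\ \hline
\end{tabular}
\end{table}

Table \ref{tab:eso} shows that applying the binary result to a pair of adjacent doses can understate the bound by a factor of more than two. The odds ratio is the correct bound only for the extreme comparison.

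\subsection{Ordinal outcomes}\label{sec:ex2}

In both of the following numerical examples the treatment is binary, $\phi(z)=\one\{z>0\}$, and all positive weights are allowed. Among the untreated, each positive outcome has sample odds one.

First, let $\cY=\{0,1,2\}$ and $\cX=\{x_1,x_2\}$. Among the treated, let the odds of outcomes $1$ and $2$ be $(4,2)$ at $x_1$ and $(1/2,2)$ at $x_2$. Under both designs, $\cC=\{w:w_1\le2w_2\}$. Hence
\[
\Gamma(1,0\mid x_1)=\sup_{w\in\cC}\frac{4w_1+2w_2}{w_1+w_2}=\frac{10}{3}.
\]
Pooling the cases gives an odds ratio of $3$, which is not a valid bound. The data at $x_1$ alone give the bound $4$, so the data at $x_2$ sharpen the bound at $x_1$.

Second, let $\cY=\{0,1,2,3\}$ with no covariates, and let the odds among the treated be $(1/2,2,1)$. Under Design \ref{d2}, $\cC=\{w:w_1\le2w_2\}$, and the identified set of relative risk is $[1,2)$. Under Design \ref{d1}, we have $\Delta\lambda^w_2=0$, so \eqref{eq:Wc} with $c>0$ forces $\Delta\lambda^w_0=0$. Thus $\cC=\{w:w_1=2w_2\}$, and relative risk is point identified at $1$. The same sample distribution therefore gives different bounds under the two designs.

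\appendix
\renewcommand{\thelemma}{A.\arabic{lemma}}\setcounter{lemma}{0}
\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}

\section{Proofs}

We treat conditional and marginal parameters together. Let $R$ be the measure on $\cT\times\cX$ that equals $\Pi_0(\cdot\mid x)$ at a fixed $x$ in the conditional case, and $\cP_0$ in the marginal case. By Assumption \ref{a:overlap}, $\lambda_0$ is $R$-integrable. Let $R^w$ be the probability measure proportional to $(1+\delta\lambda^w_0)R$. We suppress the argument $x$. By \eqref{eq:pop}, an admissible population with weight $w$ has
\[
\mu(t)=\iint g_y(t,u)\,\Phi(dy)\,dR^w.
\]

\subsection{Auxiliary results}

The diagonal $d$ of an array $a$ is nondecreasing, and monotonicity in both arguments gives
\begin{equation}\label{eq:sand}
d_y(t\wedge u)\le a_y(t,u)\le d_y(t\vee u).
\end{equation}
Conversely, let $d_y(u)$ be a measurable family of tail functions on $\cY\setminus\{0\}$ that is nondecreasing in $u$. Then $(t',u)\mapsto d_y(u)$ is an array with diagonal $d$. For fixed $t$, so is
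\begin{equation}\label{eq:ext}
a_y(t',u):=\begin{cases}d_y(t'\vee u)&\text{if }t'\ge t,\\ d_y(t'\wedge u)&\text{otherwise.}\end{cases}
\end{equation}
If $t\not\le s$, this array attains the upper bound in \eqref{eq:sand} at $t$ and the lower bound at $s$.

Convex combinations of arrays are arrays. So is the pointwise minimum of two arrays. Indeed, a function of $y$ is the tail function of a finite measure on $\cY\setminus\{0\}$ exactly when it is finite, nonincreasing and right-continuous, tends to zero, and is constant on each component of $(0,\infty)\setminus\cY$.

\begin{lemma}\label{lem:real}
A function $g$ arises from an admissible population with weight $w$ if and only if $w\in\cF$ and $g$ is an array with diagonal $m^w$.
\end{lemma}

\begin{proof}
In an admissible population, MTR and MTS make $g$ an array, and \eqref{eq:pop} gives its diagonal. So $m^w_y$ is nondecreasing and at most one, that is, $w\in\cF$.

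Conversely, \eqref{eq:sand} gives $g\le1$. Draw $(T^*,X^*)$ from the law in \eqref{eq:pop}, draw an independent $\xi$ uniformly from $(0,1)$, and put
\[
Y^*(t):=\inf\{y\ge0:\ g_y(t,T^*,X^*)\le\xi\}.
\]
This is a quantile of a distribution on the closed set $\cY$, so it lies in $\cY$. By right-continuity, $Y^*(t)>y$ if and only if $\xi<g_y(t,T^*,X^*)$. Hence the population has conditional tail probabilities $g$, and it satisfies MTR and MTS. Finally, $Y^*>y$ if and only if $\xi<m^w_y(T^*,X^*)$, which gives \eqref{eq:pop}.
\end{proof}

\begin{lemma}[Dilution]\label{lem:dil}
If $w\in\cF$, then $\lambda^w_y$ is nondecreasing in $u$ for every $y$, and $\varepsilon w\in\cF$ for all $\varepsilon\in(0,1]$.
\end{lemma}

\begin{proof}
The function $1+\delta\lambda^w_0=1/(1-\delta m^w_0)$ is nondecreasing in $u$. Hence so is $\lambda^w_y=(1+\delta\lambda^w_0)m^w_y$. Further,
\[
m^{\varepsilon w}_y=m^w_y\,\frac{\varepsilon(1+\delta\lambda^w_0)}{1+\varepsilon\delta\lambda^w_0}.
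\]
The last factor lies in $(0,1]$ and is nondecreasing in $\lambda^w_0$, and therefore in $u$.
\end{proof}

\subsection{Proofs of the results in the main text}

\noindent\textbf{Proof of Lemma \ref{lem:bench}.}
If $w\in\cF$, then $g_y(t,u)=m^w_y(u)$ is an array, so the first claim follows from Lemma \ref{lem:real}. Integrating \eqref{eq:sand} gives part (1). The array just mentioned gives $\mu(t)=\mu(s)$. The array \eqref{eq:ext} with $d=m^w$ gives $\mu(t)=U_w(t)$ and $\mu(s)=L_w(s)>0$. Their convex combinations give part (2).

For part (3), write $m=m^w_0$, $m^v(u)=m(v\wedge u)$, $L=L_w$, $U=U_w$, and $\bar m=\int m\,dR^w$. Then $m^v\le m$, $m^v$ is nondecreasing in $v$, and $\int m^v\,dR^w=L(v)$. Take $z\le\bar m$ such that $S_z:=\{v:L(v)\le z\}$ is nonempty, and put
\[
f^-_z:=\sup_{v\in S_z}m^v,\qquad f^+_z:=\inf_{v\notin S_z}m^v,
\]
with $f^+_z:=m$ if $S_z=\cT$. Every element of $S_z$ lies below every element of its complement, so $f^-_z\le f^+_z\le m$. Since $\cT\subset\mathbb{R}$, the supremum and the infimum are limits along monotone sequences. They are therefore measurable and nondecreasing in $u$, and
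\[
\int f^-_z\,dR^w\le z\le\int f^+_z\,dR^w.
\]
Let $f_z:=(1-\alpha_z)f^-_z+\alpha_zf^+_z$, where $\alpha_z$ is the smallest number in $[0,1]$ for which $\int f_z\,dR^w=z$.

We check that $f_z\le f_{z'}$ if $z<z'$. If $S_z=S_{z'}$, then $f^\pm_z=f^\pm_{z'}$ and $\alpha_z\le\alpha_{z'}$. Otherwise some $v$ has $z<L(v)\le z'$, and $f_z\le f^+_z\le m^v\le f^-_{z'}\le f_{z'}$. Moreover, if $z\ge L(t)$, then $m^t\le f_z\le m$, and so $f_z(t)=m(t)$.

Now apply the same construction to $1-m$ with the order on $\cT$ reversed, and subtract the result from one. For each $z\in[\bar m,U(v)]$ and $v\in\cT$, we obtain a function $\tilde f_z\ge m$ with integral $z$. It is nondecreasing in $z$ and in $u$, and $\tilde f_z(t)=m(t)$ whenever $z\le U(t)$.

Given a nondecreasing $\mu$ between $L$ and $U$, let $g_0(t,\cdot)$ be $f_{\mu(t)}$ if $\mu(t)\le\bar m$, and $\tilde f_{\mu(t)}$ otherwise. This defines an array with diagonal $m$, and $\int g_0(t,u)\,dR^w=\mu(t)$. Lemma \ref{lem:real} completes the proof. \qed

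\subsubsection{Proofs of the results for causal relative risk}

We prove Theorem \ref{thm:cone} first, since the other two theorems rest on it.

\medskip\noindent\textbf{Proof of Theorem \ref{thm:cone}.}
(1) Let the population have weight $w$, and put $a_y(t,u):=\{1+\delta\lambda^w_0(u)\}g_y(t,u)$. By Lemmas \ref{lem:real} and \ref{lem:dil}, we have $w\in\cF$, and both factors are nonnegative and nondecreasing. So $a$ is an array with diagonal $\lambda^w$. The claim holds with $1/\kappa=\int(1+\delta\lambda^w_0)\,dR$.

(2) Let $a$ have diagonal $\lambda^w$, where $w\in\cC$. By Lemma \ref{lem:dil}, $\varepsilon w\in\cF$ for all small $\varepsilon$. Define
\[
g^\varepsilon_y(t,u):=\min\{\varepsilon a_y(t,u),\ m^{\varepsilon w}_y(t\vee u)\}.
\]
This is a minimum of two arrays. Its diagonal is $m^{\varepsilon w}$, because $m^{\varepsilon w}_y\le\varepsilon\lambda^w_y$. By Lemma \ref{lem:real}, it arises from an admissible population with weight $\varepsilon w$. In that population, $\Pr(Y^*>0)\le\varepsilon\int\lambda^w_0\,d\cP_0\to0$. By \eqref{eq:sand},
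\[
\frac{g^\varepsilon_y(t,u)}{\varepsilon}
=\min\Bigl\{a_y(t,u),\ \frac{\lambda^w_y(t\vee u)}{1+\varepsilon\delta\lambda^w_0(t\vee u)}\Bigr\}
\uparrow a_y(t,u)\qquad\text{as }\varepsilon\downarrow0.
\]
Now
\[
\frac{M_j}{\varepsilon}=\frac{\ell_j(g^\varepsilon/\varepsilon)+\delta\int_{B_j}\int\lambda^w_0(u)\,g^\varepsilon_y(t_j,u)\,\Phi_j(dy)\,dR}{1+\varepsilon\delta\int\lambda^w_0\,dR}.
\]
The first term in the numerator tends to $\ell_j(a)$ by monotone convergence. The second tends to zero by dominated convergence, since $g^\varepsilon\le1$, $g^\varepsilon\to0$, $\Phi_j$ is finite and $\lambda^w_0$ is integrable. The denominator tends to one. \qed

\medskip\noindent\textbf{Proof of Theorem \ref{thm:main}.}
(1) If $t\le s$, then MTR gives $\theta_\RR(t,s)\le1$, and the array $m^w_y(u)$ attains this value. Let $t\not\le s$. By Theorem \ref{thm:cone}(1) and \eqref{eq:sand}, every admissible population has $\theta_\RR(t,s)\le\Gamma_w(t,s)$ for some $w\in\cC$. Conversely, fix $w\in\cC$ and apply Theorem \ref{thm:cone}(2) to the array \eqref{eq:ext} with $d=\lambda^w$, which is nondecreasing by Lemma \ref{lem:dil}. We obtain admissible populations along which $\theta_\RR(t,s)\to\Gamma_w(t,s)$. This gives the upper end. The lower end follows from $\theta_\RR(t,s)=1/\theta_\RR(s,t)$. By Lemma \ref{lem:bench}, each feasible weight contributes an interval that contains one, so the union is an interval.

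(2) Under Design \ref{d2}, $\cF=\{w\in\cW_0:\lambda^w_0\le1\}$. The true weight lies in $\cF$ and is bounded away from zero, so $\lambda_0$ is bounded. Hence a small multiple of any $w\in\cW_0$ lies in $\cF$, and $\cC=\cW_0$.

Under Design \ref{d1}, clearing denominators shows that $m^{\varepsilon w}_y(v)\ge m^{\varepsilon w}_y(u)$ is equivalent to
\begin{equation}\label{eq:quad}
\Delta\lambda^w_y\ge m^{\varepsilon w}_y(u)\,\Delta\lambda^w_0.
\end{equation}
At $y=0$ this says that $\Delta\lambda^w_0\ge0$, because $m^{\varepsilon w}_0<1$. Let $w_-$ and $w_+$ be the infimum and supremum of $w$, and let $N=\sup\lambda_0$. Then
\[
\frac{\varepsilon w_-}{1+\varepsilon w_+N}\,\lambda_y\le m^{\varepsilon w}_y\le\varepsilon w_+\lambda_y.
\]
If $\varepsilon w\in\cF$, the first inequality shows that $w\in\cW_c$ for some $c>0$. If $w\in\cW_c$ with $c>0$, the second shows that \eqref{eq:quad} holds for $\varepsilon\le c/w_+$. Thus $\cC=\bigcup_{c>0}\cW_c$. The convex cones $\cW_c$ grow as $c$ decreases, so their union is convex.

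(3) Only the finitely many thresholds $y\in\cY$ matter. Start from the polyhedral cone
\[
\cK:=\{w\ge0:\ \Delta\lambda^w_y\ge0\text{ for all $y$, $x$ and $u\le v$}\},
\]
which contains $\cC$. Under Design \ref{d2}, stop here. Under Design \ref{d1}, repeat the following step, which is a form of facial reduction \citep{BW}. Look for $(y,u,v,x)$ with $\lambda_y(u,x)>0$ such that $\Delta\lambda^w_y$ vanishes on $\cK$ but $\Delta\lambda^w_0$ does not. If there is one, add the equation $\Delta\lambda^w_0=0$ to the definition of $\cK$. By part (2) and \eqref{eq:Wc}, the new cone still contains $\cC$. Its dimension is smaller, so there are fewer than $|\cY|$ steps. Each step requires polynomially many linear programs.

Let $w$ lie in the relative interior of the final $\cK$. A linear function that is nonnegative on $\cK$ either vanishes on $\cK$ or is positive at $w$. All coordinates of $w$ are positive, because $\cK$ contains the true weight. So $w\in\cC$ under Design \ref{d2}. Under Design \ref{d1}, each $(y,u,v,x)$ has either $\Delta\lambda^w_y>0$ or $\lambda_y(u,x)\Delta\lambda^w_0=0$. Hence $w\in\cW_c$ for some $c>0$, and again $w\in\cC$. Therefore $\cK$ is the closure of $\cC$.

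The denominator of $\Gamma_w$ is positive on $\cC$, and $\Gamma_w$ is continuous wherever its denominator is positive. Normalizing the denominator to one, as in \citet{CC}, gives the linear program. \qed

\medskip\noindent\textbf{Proof of Theorem \ref{thm:binary}.}
Here $\cC=(0,\infty)$ and $\Gamma_w$ does not depend on $w$, which gives the formula. Under Design \ref{d2}, $U_w(t)/L_w(s)=\Gamma(t,s)$ for every $w\in\cF$, and Lemma \ref{lem:bench} gives the claim. Under Design \ref{d1}, Theorem \ref{thm:main}(1) leaves only the question of whether the upper end is attained. We have
\[
\frac{U_w(t)}{L_w(s)}=
\int\lambda(t\vee u)\frac{1+w\lambda(u)}{1+w\lambda(t\vee u)}\,dR\Bigm/
\int\lambda(s\wedge u)\frac{1+w\lambda(u)}{1+w\lambda(s\wedge u)}\,dR,
\]
which is finite. The first fraction is at most one, and the second is at least one. If $\Gamma(t,s)>1$, then $\lambda(t\vee u)>\lambda(u)$ or $\lambda(s\wedge u)<\lambda(u)$ on a set of positive $R$-measure. Hence $U_w(t)/L_w(s)<\Gamma(t,s)$ for every $w$. \qed

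\subsubsection{Proofs of the results for causal attributable risk}

\noindent\textbf{Proof of Theorem \ref{thm:ar}.}
Under Design \ref{d1}, $\cF=(0,\infty)$ and $r=w\bar\lambda/(1+w\bar\lambda)$. Also $m^w_0=r\rho/(1-r+r\rho)$ and $dR^w=(1-r+r\rho)\,dR$. Under Design \ref{d2}, $\cF=(0,1/\sup\lambda]$, $r=w\bar\lambda$, $m^w_0=r\rho$ and $R^w=R$. In both cases $r$ ranges over $I$, and
\[
\{m^w_0(v)-m^w_0(u)\}\frac{dR^w}{dR}(u)=D_r\{\rho(v),\rho(u)\}.
\]
Thus $L_r=L_w$ and $U_r=U_w$, and Lemma \ref{lem:bench} gives both identified sets.

Under Design \ref{d2}, $D_r$ is linear in $r$. Under Design \ref{d1},
\[
\frac{\partial^2D_r(z,z')}{\partial r^2}=-\frac{2z(z-z')}{(1-r+rz)^3}.
\]
Since $\rho$ is positive and nondecreasing, $U_r(t)$ is concave in $r$ and $L_r(t)$ is convex in $r$. This proves that $A$ is concave and that the set in part (2) is convex.

Suppose that Design \ref{d1} applies and that $\Gamma(t,s)>1$. As in the preceding proof, $z\ne z'$ in one of the two integrands on a set of positive measure. So $A$ is positive and strictly concave. Since $|D_r(z,z')|\le1+z'$, dominated convergence shows that $A(r)\to0$ as $r\to0$ and as $r\to1$. Hence $A$ has a unique maximizer in $(0,1)$. \qed

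\medskip\noindent\textbf{Proof of Theorem \ref{thm:hard}.}
We reduce from the NP-complete problem of deciding whether a graph has an independent set of size $q$ \citep{Karp}. Let the vertices be $1,\dots,n$, and let $\alpha$ be the size of a largest independent set. Take $\cY=\{0,\frac12,1,2,\dots,n+2\}$, and let $e_y$ be the unit mass at $y$. Put $\beta_i=1$ for $i\le n$ and $\beta_{n+1}=1/(4n^2)$. The covariate values and their odds are as follows.
\begin{center}
\begin{tabular}{llll}\hline\hline
$x$ & $\Lambda(\cdot\mid0,x)$ & $\Lambda(\cdot\mid1,x)$ & Restriction on $w$\\ \hline
$x_0$ & $e_{1/2}$ & $e_{1/2}+e_1+\dots+e_n$ & none\\
$x_i$, $1\le i\le n+1$ & $e_{n+2}$ & $e_i/\beta_i+2e_{n+2}$ & $w_i\le\beta_i$\\
$x_{ij}$, for each edge $i<j$ & $e_j$ & $e_i+e_j+e_{n+1}$ & $w_iw_j\le w_{n+1}$\\ \hline
\end{tabular}
\end{center}
Give each cell $(0,u,x)$ mass one and each cell $(y,u,x)$ with $y>0$ mass $\Lambda(\{y\}\mid u,x)$, and normalize. The resulting sample distribution is rational, has polynomial size, and satisfies Assumption \ref{a:overlap}.

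The last column lists the conditions for $w\in\cF$. To verify it, note that the untreated have a single positive outcome in each row, so only a threshold just below that outcome needs to be checked. In the first row the condition always holds. In the other two rows it reads
\[
\frac{2w_{n+2}}{1+w_i/\beta_i+2w_{n+2}}\ge\frac{w_{n+2}}{1+w_{n+2}}
\quad\text{and}\quad
\frac{w_j+w_{n+1}}{1+w_i+w_j+w_{n+1}}\ge\frac{w_j}{1+w_j},
\]
which simplify to the stated inequalities.

Let $S=w_1+\dots+w_n$. By Lemma \ref{lem:bench}, the sharp upper bound on $\theta_\AR(1,0\mid x_0)$ for a given $w\in\cF$ is
\[
m^w_0(1,x_0)-m^w_0(0,x_0)=\frac{S}{(1+w_{1/2})(1+w_{1/2}+S)}.
\]
Since $w_{1/2}>0$ is unrestricted, the supremum over $\cF$ is $S^*/(1+S^*)$, where $S^*:=\sup_\cF S$.

For $w\in\cF$, the vertices with $w_i>1/(2n)$ form an independent set, so $S^*\le\alpha+1/2$. Conversely, set $w_i=1$ on a largest independent set, and set every other coordinate to $1/(4n^2)$. This weight is feasible, so $S^*\ge\alpha$. Hence the sharp bound is at least $q/(q+1)$ if and only if $\alpha\ge q$. \qed

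\subsubsection{Proofs of the results for aggregated causal parameters}

\noindent\textbf{Proof of Theorem \ref{thm:agg}.}
The proofs of Lemma \ref{lem:bench} and Theorems \ref{thm:binary}--\ref{thm:ar} cover the case $R=\cP_0$. With a binary outcome, $d\cP_1$ is proportional to $\lambda\,d\cP_0$. So $\int\lambda(t\vee u,x)\,d\cP_0$ and $\int\lambda(s\wedge u,x)\,d\cP_0$ are the same multiple of the numerator and the denominator of \eqref{eq:marg}, respectively. Finally, the populations built from the array \eqref{eq:ext} with $d=\lambda$ in the proof of Theorem \ref{thm:cone}(2) do not depend on $R$. They therefore approach the marginal bound and all conditional bounds at once. \qed

\end{document}
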